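\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Squares of subcodes of algebraic geometry codes]{Most subcodes of algebraic geometry codes have squares of the expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a conjecture of Couvreur, M\'arquez-Corbella, and Pellikaan, published in 2017, according to which a random subcode of an algebraic geometry code has the same square as the whole code as soon as a count of products permits it. Over a fixed finite field, the conjecture is true for every admissible dimension of the subcode, except possibly the smallest. It holds precisely when the surplus of products tends to infinity. For a constant surplus, we show that the codimension of the square has the limit law of the corank of a random matrix. Our main estimate is uniform in the field and in the curve. It excludes only certain double covers, and these give counterexamples if the field is allowed to grow. The proof stratifies the hyperplanes that could contain the square by the rank of an associated bilinear form. Those of low rank are counted by means of rank-two vector bundles on the curve.
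\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\F_q$ be a finite field, and multiply the vectors of $\F_q^n$ coordinate by coordinate. The \emph{square} $C^2$ of a linear code $C\subseteq\F_q^n$ is the span of all products of two words of $C$. If $C$ has dimension $\ell$, then $C^2$ is spanned by $\binom{\ell+1}{2}$ products of basis vectors. It also lies in the square of every code containing $C$. Are these the only constraints on the dimension of $C^2$ when $C$ is a random subcode of a given code? For algebraic geometry codes, this is a question about quadrics through curves.

Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$, and let $E$ be a divisor on $X$. We always assume that
\[
\nu=\deg E-2g\ge1 .
\]
The Riemann--Roch spaces $L(E)$ and $L(2E)$ then have dimensions
\[
k=g+\nu+1\qquad\text{and}\qquad M=2k+g-1 .
\]
For a subspace $V\subseteq L(E)$, let $V^2\subseteq L(2E)$ be the span of the products of two of its elements. Mumford \cite{Mumford} proved that $L(E)^2=L(2E)$. Evaluating $L(E)$ at $n$ distinct rational points outside the support of $E$ gives the \emph{algebraic geometry code} $C_L(E)$. If $n>2\deg E$, then evaluation is injective on $L(2E)$, so that subcodes of $C_L(E)$ and their squares correspond to subspaces $V$ and their squares. If $\dim V=\ell$, then
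\begin{equation}\label{eq:expected}
\dim V^2\le\min\{B,M\},\qquad\text{where } B=\binom{\ell+1}{2}.
\end{equation}
We say that $V$ is \emph{defective} if this inequality is strict, and we call $t=B-M$ the \emph{surplus}. Geometrically, $V$ is defective if the image of $X$ in $\PP^{\ell-1}$ lies on more quadrics than the dimension count forces.

In their cryptanalysis of McEliece schemes, Couvreur, M\'arquez-Corbella, and Pellikaan \cite[Conjecture~1]{CMP} conjectured the following. Let $C$ be a uniformly random subcode of $C_L(E)$ whose dimension $\ell$ is large enough to supply the required number of products. Then $C^2=C_L(2E)$ with probability tending to $1$ as $k\to\infty$. We read their numerical hypothesis as $t\ge0$, which is necessary for the conclusion, and we refer to this statement as the CMP conjecture. The purpose of this paper is to determine when it holds.

Our only geometric hypothesis concerns double covers. Let $\Xb$ be the base change of $X$ to $\overline{\F}_q$, and let $g'$ be the least genus of a smooth curve onto which $\Xb$ maps with degree two. Put
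\[
\beta(X,E)=\nu+2g',
\]
with $\beta(X,E)=\infty$ if there is no such map.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ with the following property. Suppose that $k\ge k_0$ and $\beta(X,E)\ge18\sqrt k$. Then, for every $1\le\ell\le k$, a uniformly random $\ell$-dimensional subspace of $L(E)$ is defective with probability at most
\[
\frac{q^{-|t|}}{q-1}+q^{-\sqrt k/25}.
\]
\end{theorem}

The first term cannot be omitted. Near the threshold, the products of a basis of $V$ behave like $B$ independent random vectors of $L(2E)$.

\begin{theorem}\label{thm:law}
Fix $q$ and an integer $t$. Consider a sequence of triples $(X,E,\ell)$ of surplus $t$ along which $k\to\infty$ and $\beta(X,E)/\sqrt k\to\infty$. Let $V$ be a uniformly random $\ell$-dimensional subspace of $L(E)$. Then, for every $j\ge0$,
\[
\Pr\bigl(\dim V^2=M-j\bigr)\longrightarrow\frac{q^{-jt}}{|\GL_j(\F_q)|}\prod_{s\ge1}\bigl(1-q^{-s-t-j}\bigr).
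\]
\end{theorem}

A curve with many rational points is not a double cover of a curve of small genus. This leads to the following answer to the CMP conjecture.

\begin{corollary}\label{cor:codes}
Consider a sequence of codes $C_L(E)$ with $2g+1\le\deg E<n/2$ and $k\to\infty$. In each of them, choose a uniformly random subcode $C$ of a prescribed dimension with $t\ge0$. Let $p$ be the probability that $C^2=C_L(2E)$.
\begin{itemize}
\item[(i)] If $q$ is fixed, then $p\to1$ if and only if $t\to\infty$. If $t$ is also fixed, then $p\to\prod_{s>t}(1-q^{-s})$.
\item[(ii)] If $q\to\infty$, and if $q\le k/400$ or $g=0$, then $p\to1$.
\end{itemize}
\end{corollary}

Raising the dimension from $\ell-1$ to $\ell$ increases $t$ by $\ell$. Over a fixed field, the conjecture therefore holds for all admissible dimensions other than the smallest one. Two families in Section~\ref{sec:exceptions} show that the restrictions in the corollary are needed. The first has $q$ and $t$ fixed. The second consists of hyperelliptic codes over growing fields in which \emph{no} subcode of codimension at least two has the full square.

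The problem goes back to Wieschebrink \cite{Wieschebrink}. He asserted without proof that a random subcode of small codimension in a generalized Reed--Solomon code has the square of the whole code. This is the case $g=0$, which was studied further by M\'arquez-Corbella, Mart\'inez-Moro, and Pellikaan \cite{MMP}. Over an algebraically closed field, Ballico and Ellia \cite{BE} proved maximal rank for general projections of curves of large degree. A statement of that kind does not bound the proportion of defective subspaces over a fixed finite field.

The closest earlier result is due to Cascudo, Cramer, Mirandola, and Z\'emor \cite{CCMZ}, who treated the ambient code $\F_q^n$. They showed that the square of a random code is all of $\F_q^n$ with high probability when the surplus tends to infinity. We follow them in estimating a first moment by sorting quadratic forms according to their rank.

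For a curve, the difficulty is to count the forms of low rank, uniformly in the genus and down to degree $2g+1$. We show that each of them is supported on a divisor whose degree is at most about three times the rank. To do so, we use the rank-two extensions introduced by Green and Lazarsfeld \cite{GL} in their work on normal generation, which corresponds to rank zero. Under stronger hypotheses on the degree or the Clifford index, loci of low rank were identified with secant varieties of the curve in \cite{EKS,Ginensky,Ravi}. Theorem~\ref{thm:law} is obtained from all the moments, as is customary for cokernels of random matrices; see \cite{Wood}.

The conjecture arose in code-based cryptography. Berger and Loidreau \cite{BL} proposed to hide a structured code by publishing only a random subcode. The attacks of \cite{Wieschebrink} and \cite{CMP} on such keys begin by squaring the public code, on the assumption that this returns the square of the secret one. Theorem~\ref{thm:main} bounds the proportion of keys for which this step fails.

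Section~\ref{sec:prelim} collects what we need about bilinear forms and double covers. In Section~\ref{sec:reduction}, we reduce to a critical range of $\ell$ and state two estimates, one for low ranks and one for high ranks. The first is proved in Section~\ref{sec:low}. In Section~\ref{sec:high}, we prove the second and deduce the results above.

\section{Preliminaries}\label{sec:prelim}
We write $U=L(E)$ and $R=L(2E)$. Since $0\le g\le k-2$, we have
\begin{equation}\label{eq:M}
2k-1\le M\le3k-3 .
\end{equation}
Logarithms are taken to base $2$. A condition that $k$ be large never depends on $q$, $X$, or $E$, unless $q$ has been fixed. No attempt is made to optimize the constants.

\subsection{Bilinear forms}\label{sec:forms}
A functional $\varphi\in R^*$ defines the symmetric bilinear form $(f,f')\mapsto\varphi(ff')$ on $U$. By the \emph{rank} and the \emph{radical} of $\varphi$ we mean those of this form. Since $U^2=R$, every nonzero $\varphi$ has positive rank. The \emph{rank of $\varphi$ on} a subspace $W\subseteq U$ is the rank of the restricted form. It is at least the rank of $\varphi$ minus $2\codim W$.

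If $q$ is even, then $\varphi(f^2)=\lambda_\varphi(f)^2$ for a unique $\lambda_\varphi\in U^*$. For a tuple $\boldsymbol\varphi=(\varphi_1,\dots,\varphi_m)$, we then put
\[
e_W(\boldsymbol\varphi)=m-\dim\bigl\langle\lambda_{\varphi_1}|_W,\dots,\lambda_{\varphi_m}|_W\bigr\rangle .
\]
If $q$ is odd, we put $e_W(\boldsymbol\varphi)=0$.

\begin{lemma}\label{lem:even}
The proportion of tuples $\boldsymbol\varphi\in(R^*)^m$ with $e_W(\boldsymbol\varphi)>0$ is at most $q^{m-\dim W}$.
\end{lemma}
\begin{proof}
We may assume that $q$ is even. The squares of a basis of $W$ are then linearly independent in $R$. Hence $\lambda_\varphi|_W$ is uniform in $W^*$ when $\varphi$ is uniform in $R^*$. Finally, $m$ independent uniform vectors of $W^*$ are linearly dependent with probability at most $q^{m-\dim W}$.
\end{proof}

\subsection{Double covers}
Let $K$ be the canonical bundle of $\Xb$. For any line bundle $A$ on $\Xb$, put
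\[
\Cliff(A)=\deg A-2h^0(A)+2=g+1-h^0(A)-h^0(K\otimes A^{-1}).
\]
The second expression shows that $\Cliff(A)=\Cliff(K\otimes A^{-1})$.

We use Castelnuovo's bound, which is valid in every characteristic \cite{Rathmann}: an integral nondegenerate curve of degree $d$ in $\PP^r$, with $r\ge2$, has geometric genus at most
\begin{equation}\label{eq:castelnuovo}
\sum_{i\ge1}\max\{0,\ d-1-i(r-1)\}.
\end{equation}
It has the following classical consequence; compare \cite{Beauville}.

\begin{lemma}\label{lem:clifford}
Let $A$ be a line bundle of degree $\delta$ on $\Xb$, where $0\le\delta\le g-1$, and let $c=\Cliff(A)$. Then either $\delta\le3c+2$, or $\Xb$ maps with degree two onto a smooth curve of genus at most $c/2$.
\end{lemma}
\begin{proof}
Put $r=h^0(A)-1$, so that $c=\delta-2r$. Suppose that $\delta\ge3c+3$, that is, $\delta\le3r-2$. Then $r\ge1$. If $r=1$, then $\delta\le1$ and $\Xb$ is rational, contrary to $g\ge\delta+1$. Thus $r\ge2$.

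The moving part of $|A|$ maps $\Xb$ with some degree $e$ onto a nondegenerate curve $Y\subseteq\PP^r$ of degree $d\ge r$. Since $ed\le\delta<3r$, we have $e\le2$. If $e=1$, then the terms with $i\ge3$ in \eqref{eq:castelnuovo} vanish, and
\[
g\le(\delta-r)+\max\{0,\delta-2r+1\}\le\delta-1,
\]
a contradiction. So $e=2$. The normalization of $Y$ carries a line bundle of degree $d<2r$ with at least $r+1$ independent sections. This bundle is nonspecial by Clifford's theorem. By Riemann--Roch, the genus of the normalization is at most $d-r\le c/2$.
\end{proof}

\begin{lemma}\label{lem:points}
If $X$ has at least $n$ rational points, then
\[
\beta(X,E)\ge\min\Bigl\{\frac k4,\ \frac{n-2q-2}{2\sqrt q}\Bigr\}.
\]
\end{lemma}
\begin{proof}
Suppose that $\beta=\nu+2g'<k/4$. Then
\[
4g'+1<k/2-2\nu+1\le k-1-\nu=g .
\]
By Castelnuovo's inequality \cite[Theorem~3.11.3]{Stichtenoth}, a function field with two distinct subfields of index two and genus $g'$ has genus at most $4g'+1$. The function field of $\Xb$ therefore has only one such subfield. This subfield is Galois stable, so the double cover is defined over $\F_q$. The Hasse--Weil bound for its base gives $n\le2(q+1+2g'\sqrt q)\le2q+2+2\beta\sqrt q$.
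\end{proof}

\section{Reduction}\label{sec:reduction}
In this section, we turn the theorems into statements about the expected number of functionals that vanish on a random square.

\subsection{The critical range}\label{sec:range}
If $V^2=R$, then the same holds for every subspace containing $V$. If the products of a basis of $V$ are linearly independent, then the same holds for every subspace of $V$.

For large $k$, it follows from \eqref{eq:M} that $t\ge k$ when $\ell=\lfloor3\sqrt k\rfloor$, and that $t\le-k$ when $\ell=\lceil\sqrt k\rceil$. Consider a uniformly random complete flag in $U$. If a member of dimension greater than $3\sqrt k$ or less than $\sqrt k$ is defective, then so is the member of the nearer of these two dimensions. We may therefore concentrate on the range
\begin{equation}\label{eq:range}
\sqrt k\le\ell\le3\sqrt k ,
\end{equation}
which is assumed from now on. It holds for all large $k$ in Theorem~\ref{thm:law}.

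\subsection{Independent generators}\label{sec:independent}
Let $f_1,\dots,f_\ell$ be independent uniform elements of $U$. They are linearly dependent with probability at most $q^{\ell-k}$. Conditionally on their linear independence, their span is a uniformly random $\ell$-dimensional subspace. Hence we may take $V=\langle f_1,\dots,f_\ell\rangle$, at the cost of changing every probability by at most $q^{\ell-k}$. Define
\[
H=(V^2)^\perp=\{\varphi\in R^*\mid\varphi(f_if_j)=0\text{ for all }i\le j\}.
\]
Then $\dim H=M-\dim V^2$. The space of linear relations among the $B$ products $f_if_j$ has $q^t|H|$ elements.

\subsection{The stratification}
The probability that a given functional lies in $H$ is governed by its rank. A functional of rank one lies in $H$ with probability $q^{-\ell}$, which is far larger than $q^{-B}$. The first estimate says that functionals of low rank are too rare to matter.

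\begin{proposition}\label{prop:low}
Fix an integer $m\ge1$ and a real number $\kappa\ge1$. Suppose that $k$ is large in terms of $m$ and $\kappa$, and that $\beta(X,E)\ge\kappa\sqrt k$. Then the expected number of $m$-tuples of nonzero elements of $H$, all of rank less than $\kappa\sqrt k$, is at most $q^{-\sqrt k/20}$.
\end{proposition}

The second estimate says that functionals of high rank behave as if the products $f_if_j$ were independent. For the higher moments, we need it with the $f_i$ confined to cosets of a subspace.

\begin{proposition}\label{prop:high}
Let $W\subseteq U$ be a subspace, and let $\boldsymbol\varphi=(\varphi_1,\dots,\varphi_m)$ be a tuple all of whose nontrivial linear combinations have rank at least $6m\ell$ on $W$. Choose $f_1,\dots,f_\ell$ independently and uniformly in prescribed cosets of $W$. Let $\pi$ be the probability that $\varphi_1,\dots,\varphi_m\in H$. Then
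\[
\pi\le q^{-mB+\ell e_W(\boldsymbol\varphi)}\,(1+2q^{-\ell})^\ell .
\]
If $e_W(\boldsymbol\varphi)=0$, then also $\pi\ge q^{-mB}(1-2q^{-\ell})^\ell$.
\end{proposition}

\section{The low ranks: Proof of Proposition~\ref{prop:low}}\label{sec:low}
Let $D$ be an effective divisor. A functional that vanishes on $L(2E-D)$ has $L(E-D)$ in its radical, so its rank is at most $\deg D$. The first lemma of this section is an approximate converse.

\begin{lemma}\label{lem:support}
Let $\rho$ be an integer with $1\le\rho<\min\{\beta(X,E),k/7\}$, and let $\varphi\in R^*$ have rank at most $\rho$. Then there is an effective divisor $D$ on $X$, defined over $\F_q$ and of degree at most $3\rho+2$, such that $\varphi$ vanishes on $L(2E-D)$.
\end{lemma}
\begin{proof}
Let $L=\mathcal O_{\Xb}(E)$. By Serre duality, $\varphi$ is a class in $H^1(K\otimes L^{-2})$. It defines an extension
\[
0\to K\otimes L^{-1}\to\cE\to L\to0
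\]
on $\Xb$, which is defined over $\F_q$ and satisfies $\det\cE=K$. The coboundary map
\[
H^0(L)\to H^1(K\otimes L^{-1})=H^0(L)^*
\]
is cup product with the extension class. Up to sign, it sends $f$ to $\varphi(f\,\cdot)$. Consequently $h^0(\cE)\ge k-\rho$.

Vanishing at a point imposes at most two conditions on a section of $\cE$. Hence some nonzero section vanishes at $\lfloor(k-\rho-1)/2\rfloor$ points. The line subbundle $A\subset\cE$ containing this section has degree
\begin{equation}\label{eq:delta}
\delta\ge(k-\rho-2)/2\ge0 .
\end{equation}
Since $\cE/A\cong K\otimes A^{-1}$, we have $h^0(A)+h^0(K\otimes A^{-1})\ge k-\rho$. This means that
\[
c=\Cliff(A)\le g+1-k+\rho=\rho-\nu .
\]
A map of degree two onto a curve of genus at most $c/2$ would give $\beta(X,E)\le\rho$. So the second alternative in Lemma~\ref{lem:clifford} is excluded, both for $A$ and for $K\otimes A^{-1}$.

If $\delta\le g-1$, then Lemma~\ref{lem:clifford} gives $\delta\le3c+2\le3\rho-1$. Together with \eqref{eq:delta}, this contradicts $k>7\rho$. Therefore $\delta\ge g$.

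The composite $A\to L$ is nonzero, because $K\otimes L^{-1}$ has negative degree. Let $D$ be its divisor of zeros, and put $\delta'=\deg(K\otimes A^{-1})=2g-2-\delta$. Then $\delta'\le g-2$ and
\[
\deg D=2g+\nu-\delta=\nu+2+\delta'.
\]
If $\delta'<0$, then $c=\Cliff(K\otimes A^{-1})=\delta'+2$, and so $\deg D\le\rho$. If $\delta'\ge0$, then Lemma~\ref{lem:clifford} gives $\delta'\le3(\rho-\nu)+2$, and so $\deg D\le3\rho+2$.

The tensor product of two distinct line subbundles of $\cE$ injects into $\det\cE$, so their degrees add up to at most $2g-2$. Thus $A$ is the only line subbundle of degree at least $g$. It follows that $A$ and $D$ are Galois invariant, and hence that $D$ is defined over $\F_q$.

Finally, the inclusion $L(-D)\to L$ lifts to $\cE$. The extension class therefore maps to zero in $H^1(K\otimes L^{-2}(D))$. By Serre duality, $\varphi$ vanishes on $H^0(L^2(-D))$.
\end{proof}

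Let $N(\rho)$ be the number of elements of $R^*$ of rank at most $\rho$.

\begin{lemma}\label{lem:count}
If $1\le\rho<\min\{\beta(X,E),k/7\}$, then $N(\rho)\le q^{12\rho\log k}$.
\end{lemma}
\begin{proof}
The Hasse--Weil bound and $g\le k-2$ give $|X(\F_{q^i})|\le(2kq)^i$ for all $i\ge1$. The zeta function
\[
\exp\Bigl(\sum_{i\ge1}|X(\F_{q^i})|\,T^i/i\Bigr)
\]
is thus bounded, coefficient by coefficient, by $(1-2kqT)^{-1}$. In other words, $X$ has at most $(2kq)^j$ effective divisors of degree $j$. For each such divisor $D$, at most $q^j$ functionals vanish on $L(2E-D)$. By Lemma~\ref{lem:support},
\[
N(\rho)\le\sum_{j=0}^{3\rho+2}(2kq^2)^j\le(2kq^2)^{6\rho}\le q^{6\rho(3+\log k)}.
\]
The hypothesis implies $k\ge8$, which gives the stated bound.
\end{proof}

We also need a bound for a single functional. Put $u=\lfloor\ell/2\rfloor$, so that $u\ge(\sqrt k-1)/2$.

\begin{lemma}\label{lem:single}
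If $k$ is large and $\varphi$ has rank $\rho\ge1$, then $\Pr(\varphi\in H)\le q^{-\min\{\rho,u\}\sqrt k/10}$.
\end{lemma}
\begin{proof}
Let $\mu=\min\{\rho,u\}$ and $h=\lfloor\mu/2\rfloor$. The classes of $f_1,\dots,f_u$ modulo the radical of $\varphi$ are independent and uniform in a space of dimension $\rho$. If their span has dimension at most $h$, then some $h$ of them span all the others. This has probability at most
\[
\binom uh q^{-(\rho-h)(u-h)}\le k^\mu q^{-\mu u/4}.
\]
Otherwise, the equations $\varphi(f_if_j)=0$ with $i\le u<j$ impose more than $\mu/2$ independent linear conditions on each of at least $u$ further vectors. They hold with conditional probability at most $q^{-\mu u/2}$. Altogether,
\[
\Pr(\varphi\in H)\le2k^\mu q^{-\mu u/4}\le q^{-\mu(u/4-1-\log k)},
\]
and $u/4-1-\log k\ge\sqrt k/10$ for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
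We may assume that $\kappa\sqrt k\le k/7$. Sort the tuples by the largest rank $\rho$ of an entry. There are at most $N(\rho)^m$ tuples with a given $\rho$. Apply Lemma~\ref{lem:single} to an entry of that rank and use Lemma~\ref{lem:count}. The expectation is then at most
\[
\sum_{1\le\rho<\kappa\sqrt k}q^{12m\rho\log k-\min\{\rho,u\}\sqrt k/10}.
\]
For large $k$, a term with $\rho\le u$ is at most $q^{-\rho\sqrt k/15}$. A term with $\rho>u$ has exponent at most $12m\kappa\sqrt k\log k-u\sqrt k/10\le-k/30$. The sum is therefore at most
\[
2q^{-\sqrt k/15}+\kappa\sqrt k\,q^{-k/30}\le q^{-\sqrt k/20}.\qedhere
\]
\end{proof}

\section{The high ranks: Proofs of Theorems~\ref{thm:main} and~\ref{thm:law}}\label{sec:high}
We now prove Proposition~\ref{prop:high}, in which the curve plays no role. We then combine the two estimates.

\subsection{Adding one generator at a time}
The conditions on each new generator are usually independent. Any dependence makes the later conditions easier to satisfy, and we account for this with a weight.

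\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $\cA_i$ be the event that $\varphi_a(f_jf_{j'})=0$ for all $a\le m$ and $j\le j'\le i$. Consider the list of linear forms $\varphi_a(f_j\,\cdot)|_W$ with $a\le m$ and $j\le i$. If $q$ is even, append the $m$ forms $\lambda_{\varphi_a}|_W$. Let $\Lambda_i\subseteq W^*$ be the span of this list, and let $e_i$ be its length minus $\dim\Lambda_i$. Then $e_0=e_W(\boldsymbol\varphi)$ and $e_{i-1}\le e_i\le e_{i-1}+m$.

Fix $f_1,\dots,f_{i-1}$ satisfying $\cA_{i-1}$, and write $\Pr_i$ and $\EE_i$ for probability and expectation over $f_i$. We claim that
\begin{equation}\label{eq:step}
\begin{aligned}
{\Pr}_i(\cA_i)&\le q^{-mi+e_{i-1}}(1+q^{-\ell}),\\
{\Pr}_i(\cA_i)&\ge q^{-mi}(1-q^{-\ell})\qquad\text{if }e_{i-1}=0 .
\end{aligned}
\end{equation}
If $q$ is even, then the conditions on $f_i$ are $mi$ linear equations whose restrictions to $W$ span $\Lambda_{i-1}$. This space has dimension $mi-e_{i-1}$, and the claim follows.

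Suppose that $q$ is odd. The equations $\varphi_a(f_jf_i)=0$ with $j<i$ cut out, in the coset prescribed for $f_i$, either the empty set or an affine subspace $S$ of codimension $m(i-1)-e_{i-1}$. The first case does not occur if $e_{i-1}=0$. Every nontrivial combination of the functions $f\mapsto\varphi_a(f^2)$ restricts to a polynomial on $S$ whose quadratic part has rank at least $6m\ell-2m\ell=4m\ell$. By the evaluation of quadratic Gauss sums, a nontrivial additive character of this polynomial has mean at most $q^{-2m\ell}$ in absolute value. By Fourier inversion, the proportion of $S$ on which all $m$ functions vanish differs from $q^{-m}$ by at most $q^{-2m\ell}\le q^{-m-\ell}$. This proves \eqref{eq:step}.

If $e_i>e_{i-1}$, then $\varphi(f_i\,\cdot)|_W\in\Lambda_{i-1}$ for some nontrivial combination $\varphi$ of the $\varphi_a$. For a fixed $\varphi$, this linear form is uniform in an affine space of dimension at least $6m\ell$. Since $\dim\Lambda_{i-1}\le m\ell$, we obtain
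\begin{equation}\label{eq:drop}
{\Pr}_i(e_i>e_{i-1})\le q^{m+m\ell-6m\ell}\le q^{-4m\ell}.
\end{equation}

Let $\Phi_i$ equal $q^{(\ell-i)e_i}$ on $\cA_i$ and $0$ elsewhere. On $\cA_{i-1}$, inequalities \eqref{eq:step} and \eqref{eq:drop} give
\[
\EE_i\Phi_i\le q^{(\ell-i)e_{i-1}}\bigl(q^{-mi+e_{i-1}}(1+q^{-\ell})+q^{m\ell}q^{-4m\ell}\bigr)\le\Phi_{i-1}\,q^{-mi}(1+2q^{-\ell}).
\]
Outside $\cA_{i-1}$, both $\Phi_{i-1}$ and $\Phi_i$ vanish. As $\Phi_0=q^{\ell e_0}$, $\EE\Phi_\ell=\pi$, and $1+\dots+\ell=B$, the upper bound follows.

For the lower bound, suppose that $\cA_{i-1}$ holds and that $e_{i-1}=0$. Then
\[
{\Pr}_i(\cA_i\text{ and }e_i=0)\ge q^{-mi}(1-q^{-\ell})-q^{-4m\ell}\ge q^{-mi}(1-2q^{-\ell}).
\]
Multiplying over $i=1,\dots,\ell$ finishes the proof.
\end{proof}

\subsection{The first moment}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=q^{-\sqrt k/20}$, and assume \eqref{eq:range} first. Apply Proposition~\ref{prop:low} with $m=1$ and $\kappa=18$. Since $6\ell\le18\sqrt k$, the nonzero functionals of rank less than $6\ell$ contribute at most $\eta$ to $\EE|H|$. By Proposition~\ref{prop:high} with $W=U$ and Lemma~\ref{lem:even}, those of rank at least $6\ell$ contribute at most
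\[
q^{M-B}(1+2q^{-\ell})^\ell(1+q^{\ell+1-k})\le q^{-t}(1+\eta)
\]
when $k$ is large. Therefore
\[
\EE|H|\le(1+q^{-t})(1+\eta).
\]

Let $Z$ be $H$ if $t\ge0$, and the space of relations among the products $f_if_j$ if $t<0$. In both cases $\EE|Z|\le(1+q^{-|t|})(1+\eta)$, and equality fails in \eqref{eq:expected} exactly when $Z\ne0$. A nonzero vector space has at least $q$ elements, so
\[
\Pr(Z\ne0)\le\frac{\EE|Z|-1}{q-1}\le\frac{q^{-|t|}}{q-1}+2\eta .
\]
Passing to a uniformly random subspace, as in Section~\ref{sec:independent}, adds at most $q^{\ell-k}\le\eta$.

If $\ell$ lies outside the range \eqref{eq:range}, then Section~\ref{sec:range} bounds the probability of a defect by $q^{-k}+3\eta\le4\eta$. Since $4\eta\le q^{-\sqrt k/25}$ for large $k$, the theorem holds for every $\ell$.
\end{proof}

\subsection{The higher moments}
We write $\qbinom am$ for the number of $m$-dimensional subspaces of $\F_q^a$.

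\begin{lemma}\label{lem:moments}
Under the hypotheses of Theorem~\ref{thm:law}, for every fixed $m\ge0$,
\[
\EE\qbinom{\dim H}{m}\longrightarrow\frac{q^{-mt}}{|\GL_m(\F_q)|}.
\]
\end{lemma}
\begin{proof}
We may assume that $m\ge1$. Call an $m$-dimensional subspace of $R^*$ \emph{regular} if all its nonzero elements have rank at least $6m\ell$.

By Lemma~\ref{lem:count}, the proportion of tuples in $(R^*)^m$ that are not bases of regular subspaces is at most $q^{m-M}N(6m\ell)=o(1)$. By Lemma~\ref{lem:even}, the number of bases of regular subspaces with $e_U=0$ is therefore $(1-o(1))q^{mM}$. By Proposition~\ref{prop:high}, each of them lies in $H$ with probability $(1+o(1))q^{-mB}$. The bases with $e_U>0$ contribute $O(q^{mM+m-k}q^{-mB+m\ell})=o(1)$. Hence the expected number of regular subspaces of $H$ tends to the stated limit.

It remains to show that the other subspaces contribute $o(1)$. Let $G$ be one of them. We choose linearly independent $\psi_1,\psi_2,\ldots\in G$ recursively. Given $\psi_1,\dots,\psi_a$, let $W_a$ be the intersection of their radicals, with $W_0=U$. If some element of $G\setminus\langle\psi_1,\dots,\psi_a\rangle$ has rank less than $6m\ell$ on $W_a$, call it $\psi_{a+1}$. Otherwise, stop.

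The rank of $\psi_{a+1}$ on $U$ is less than $6m\ell+2\codim W_a$. By induction, $\codim W_a\le3m\ell(3^a-1)$, and all the $\psi_i$ have rank less than $\kappa\sqrt k$, where $\kappa=18m\cdot3^m$. The process stops at some $a$ with $1\le a\le m$. Complete the $\psi_i$ to a basis of $G$ by a tuple $\boldsymbol\varphi$ of length $m-a$. Every nontrivial combination of the entries of $\boldsymbol\varphi$ has rank at least $6m\ell$ on $W=W_a$.

Now fix $\psi_1,\dots,\psi_a$. Whether they lie in $H$ depends only on the classes of the $f_i$ modulo $W$. Condition on these classes. By Proposition~\ref{prop:high} and Lemma~\ref{lem:even}, the expected number of tuples $\boldsymbol\varphi\in H^{m-a}$ with the above rank property is at most
\[
q^{-(m-a)t}(1+2q^{-\ell})^\ell\bigl(1+q^{m\ell+m-\dim W}\bigr).
\]
This is bounded uniformly, since $\dim W=k-O(\sqrt k)$. By Proposition~\ref{prop:low}, the expected number of possible tuples $(\psi_1,\dots,\psi_a)$ in $H$ tends to zero. Summing over $a=1,\dots,m$ gives the result.
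\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
For $a\ge1$ and $h\ge0$, the $q$-Pascal rule gives
\[
\sum_{i=0}^h(-1)^iq^{\binom i2}\qbinom ai=(-1)^hq^{\binom{h+1}2}\qbinom{a-1}h .
\]
For $a=0$, the sum equals $1$. Since $\qbinom{i+j}{j}\qbinom{d}{i+j}=\qbinom dj\qbinom{d-j}{i}$ for $d\ge j$, the random variable
\[
S_h=\sum_{i=0}^h(-1)^iq^{\binom i2}\qbinom{i+j}{j}\qbinom{\dim H}{i+j}
\]
bounds the indicator of the event $\dim H=j$ from above for even $h$, and from below for odd $h$. We have
\[
\qbinom{i+j}{j}=\frac{|\GL_{i+j}(\F_q)|}{q^{ij}\,|\GL_i(\F_q)|\,|\GL_j(\F_q)|}
\quad\text{and}\quad
|\GL_i(\F_q)|=q^{\binom i2}\prod_{s=1}^i(q^s-1).
\]
Thus Lemma~\ref{lem:moments} shows that, for fixed $h$,
\[
\EE S_h\longrightarrow\frac{q^{-jt}}{|\GL_j(\F_q)|}\sum_{i=0}^h\frac{(-q^{-t-j})^i}{(q-1)(q^2-1)\cdots(q^i-1)}.
\]
By Euler's identity, the last sum converges to $\prod_{s\ge1}(1-q^{-s-t-j})$ as $h\to\infty$. The upper and lower bounds on $\Pr(\dim H=j)$ therefore have the same limit. Section~\ref{sec:independent} transfers this limit to uniformly random subspaces.
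\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codes}]
Since $n>2\deg E\ge2k-2$, Lemma~\ref{lem:points} gives
\[
\beta(X,E)\ge\min\bigl\{k/4,\ (k-q-2)/\sqrt q\bigr\}.
\]
If $q$ is fixed, then $\beta(X,E)/\sqrt k\to\infty$. Theorem~\ref{thm:main} shows that $p\to1$ when $t\to\infty$, and Theorem~\ref{thm:law} with $j=0$ gives the limit for constant $t$. If $t$ does not tend to infinity, then it is constant along a subsequence, where the limit of $p$ is less than $1$. This proves (i).

For (ii), let $k$ be large. If $q\le k/400$, then the bound above is at least $18\sqrt k$. If $g=0$, then $\beta(X,E)\ge\nu=k-1$. In both cases Theorem~\ref{thm:main} applies, and its bound tends to zero as $q\to\infty$.
\end{proof}

\subsection{The exceptional cases}\label{sec:exceptions}
We close with the two families announced in Section~\ref{sec:intro}.

\begin{remark}
Every constant surplus $t\ge0$ occurs over a fixed field. Over $\F_{49}$ there are curves with $g\to\infty$ and at least $5g$ rational points \cite{GS}. Let $\ell$ be the least integer such that $B-t\ge3g+3$ and $B-t\equiv g+1\pmod2$. Let $E$ be the multiple of a rational point that has degree $(B-t+g-1)/2$. Then $M=B-t$ and $2g+1\le\deg E\le2g+O(\sqrt g)$. For large $g$, the other rational points give a code with $n>2\deg E$. By Corollary~\ref{cor:codes}(i), the probability that $C^2=C_L(2E)$ stays bounded away from $1$ along this sequence.
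\end{remark}

\begin{remark}
Let $q$ be odd, and let $X$ be the curve $y^2=h(x)$, where $h$ is squarefree of degree $2g+1$. Let $E=(2g+2m-1)P_\infty$ with $m\ge1$. Then $k=g+2m$ and $\beta(X,E)=2m-1$. The polynomials in $x$ have codimension $m$ in $L(E)$ and codimension $k-1$ in $L(2E)$.

For any $\ell$-dimensional $V\subseteq L(E)$, there are thus $v_1,\dots,v_m\in V$ such that
\[
V^2\subseteq\F_q[x]+v_1V+\dots+v_mV .
\]
Hence $V^2\ne L(2E)$ whenever $m\ell<k-1$. For $m=1$, this applies to every subspace of codimension at least two. By the Hasse--Weil bound, $X$ has more than $2\deg E$ rational points besides $P_\infty$ once $q$ is large in terms of $g$. The CMP conjecture is therefore false if the field may grow without restriction.

Taking $m=\lfloor\sqrt g/4\rfloor$ and $\ell=\lfloor3\sqrt k\rfloor$ gives examples with $\beta(X,E)\sim\sqrt k/2$ in which every $V$ is defective. The hypothesis on $\beta(X,E)$ in Theorem~\ref{thm:main} is thus optimal up to the value of the constant.
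\end{remark}

\end{document}
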